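# Lyapunov analysis with randomized fast directions: profile, dimension and edges of the slow bundle of the two-scale Lorenz '96 model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the two-scale Lorenz '96 model, with $K$ slow and $KJ$ fast variables, have revealed a *slow bundle*: an extensive band of covariant Lyapunov vectors with a sizeable slow component. We derive this structure under one closure. The exact tangent dynamics is retained, except that the fast part of the perturbation is randomly rotated twice in each period of arbitrary length. For trajectories of bounded amplitude, we prove that the slow component of every vector in the bulk of the spectrum is asymptotically Gaussian, with the covariance of an explicit Kalman smoother. Its mean projection is $G/J$, with an explicit profile $G$ and a relative error $O(\sqrt{\log J/J})$, uniformly in $K$. This gives the extensive dimension of the bundle and its prefactor. At weak coupling, $G$ follows a power law fixed by generalized Lyapunov exponents. The edges of the bundle are set by the exponents of order one, so fluctuations push them beyond the region where the slow and fast spectra overlap.

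## 1 Introduction

In the atmosphere and the ocean, a few large and slow structures interact with very many small and fast ones. Forecasters need to know which instabilities of such a system reach the large scales. Covariant Lyapunov vectors (CLVs) make the question precise, since they attach a direction in tangent space to each Lyapunov exponent (LE) (Ginelli et al., 2007; Pikovsky and Politi, 2016).

Carlu et al. (2019) studied this question numerically in the two-scale model of Lorenz (1996), hereafter L96. They found a band of CLVs whose slow projection scales as $1/J$ and whose number fits the law $N_s=K(1+\alpha J)$. They also observed that the projections are intermittent, and that removing the coupling from the tangent equations hardly changes the LEs. They identified the band with the overlap of the resulting *restricted* slow and fast spectra. Similar bands occur in ocean–atmosphere models (Vannitsem and Lucarini, 2016; Tondeur et al., 2020). To our knowledge, there is no derivation of these findings and no formula for the profile of the band.

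The closest analytical results concern exponents. Newman (1986) computed them for isotropic random matrices. Clark (2026) and Wang and Dai (2026) obtained mean-field spectra of random neural networks from a shifted and regularized tangent dynamics, assuming an exchange of limits. A similar shifted problem appears below, where it determines individual vectors and the errors are controlled. On the side of data assimilation, Bocquet et al. (2017) proved that the Kalman filter covariance collapses onto the unstable-neutral subspace.

Here we obtain the law of the slow component of each CLV in the bulk of the spectrum (Theorem 1). We then express the profile, up to constants, through the restricted dynamics alone (Theorem 2), and locate the edges of the bundle (Theorem 3).

These results rest on a closure. We keep the nonlinear trajectory and its full Jacobian, but occasionally rotate the fast part of the perturbation at random. Inserting rotations in a matrix product is a known device (Dedieu and Shub, 2003). Here they act on one block only and may be arbitrarily rare. We do not prove the theorems for the tangent dynamics without rotations, and we report no simulations.

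Section 2 sets up the model and derives its Lyapunov spectrum. Section 3 establishes the slow bundle, Section 4 traces its origin to the restricted dynamics, and Section 5 treats weak coupling. Section 6 discusses the scope of the results.

## 2 The Lorenz '96 model with randomized fast directions

### 2.1 Model definition and scaling

In the rescaled form of Carlu et al. (2019), the model reads

$$
\begin{aligned}
\dot X_k&=X_{k-1}(X_{k+1}-X_{k-2})-X_k+F_s-hf\,J^{-1}\textstyle\sum_j Z_{k,j},\\
c^{-1}\dot Z_{k,j}&=Z_{k,j+1}(Z_{k,j-1}-Z_{k,j+2})-Z_{k,j}+F_f+hX_k .
\end{aligned}\tag{1}
$$

The $K$ slow variables form one ring and the $n=KJ$ fast variables another. We put $N=K+n$. In the coordinates $x=\delta X$ and $y=\sqrt{f/(cJ)}\,\delta Z$, the energy norm is Euclidean and

$$
\frac{d}{dt}\begin{pmatrix}x\\y\end{pmatrix}=A(t)\begin{pmatrix}x\\y\end{pmatrix},\qquad
A=\begin{pmatrix}A^X&-\varepsilon U^T\\ \varepsilon U&A^Y\end{pmatrix},\qquad \varepsilon=h\sqrt{cf}.\tag{2}
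$$

Here $A^X$ and $A^Y$ are the restricted Jacobians. The columns of $U$ are the normalized indicators of the $K$ sectors, so $U^TU=I$. We let $\varepsilon>0$ vary independently of the trajectory. This covers the physical value and interpolates towards the restricted dynamics.

Brackets $\langle\cdot\rangle$ denote averages over an invariant measure of (1). **We assume that $|X_k|$ and $|Z_{k,j}|$ are bounded on its support, uniformly in $K$ and $J$.** Then $\|A(t)\|\le a$ for a constant $a$ independent of the system size.

### 2.2 Tangent-space dynamics

Put $\tau=1/(8a)$, fix any $T\ge2\tau$, and let $t_{2p}=pT$ and $t_{2p+1}=pT+\tau$. At each time $t_m$ we replace $y$ by $O_my$. The $O_m$ are Haar-distributed in $O(n)$, independent of each other and of the trajectory. We call this a *kick*, and write $\mathbb E$ for the average over kicks. A kick changes neither the length of a perturbation nor its slow component. Between kicks, (2) holds exactly.

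Some hypothesis of this kind is necessary. For $F_f=-hF_s$, the state $X_k=F_s$, $Z=0$ is an equilibrium with $A^Y=-cI$. Without kicks, $n-K$ of its CLVs have no slow component at all.

Let $M(t,s)$, $M^X(t,s)$ and $M^Y(t,s)$ be the propagators of $A$, $A^X$ and $A^Y$. Write $M_m=M(t_{m+1},t_m)$, and likewise $M_m^Y$. For $|t-s|\le T$, Duhamel's formula gives

$$
\|M\|\le C,\quad \|M_{XY}\|+\|M_{YX}\|\le C\varepsilon,\quad \|M_{XX}-M^X\|\le C\varepsilon^2,\quad \|M-M^X\oplus M^Y\|_1\le CK,\tag{3}
$$

where $\|\cdot\|_1$ is the trace norm and $C$ depends only on $a$ and $T$.

We call the steps with even $m$ *short*. They guarantee that the coupling does not cancel by accident. Indeed,

$$M_{XY}(t+\tau,t)=-\varepsilon\int_t^{t+\tau}M^X(t+\tau,s)\,U^TM_{YY}(s,t)\,ds,$$

and the integrand is within $e^{1/4}-1<1/2$ of $U^T$. The same argument applies to the other off-diagonal block and backward in time. Hence, for even $m$,

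$$
\text{the } K \text{ singular values of each off-diagonal block of } M_m^{\pm1}\text{ exceed } \varepsilon\tau/2 .\tag{4}
$$

### 2.3 Elements of Lyapunov analysis

Let $\lambda_1\ge\dots\ge\lambda_N$ be the LEs of the kicked dynamics, averaged over the invariant measure. We fix $\delta>0$ and consider *bulk* indices, those with $\rho=i/N\in[\delta,1-\delta]$.

The CLV $v_i=(x,y)$ spans the intersection of two covariant subspaces $E^+(t)$ and $E^-(t)$, of dimensions

$$d_+=i,\qquad d_-=N-i+1 .$$

Given the trajectory, $E^+$ depends only on past kicks and $E^-$ only on future kicks. We use no other property of these subspaces. The results thus hold for the CLV whenever $\lambda_i$ is simple. Degenerate or not, they hold for the vector returned by the algorithm of Ginelli et al. (2007) after transients of $C\log J$ periods.

The slow projection is $\phi_i(t)=|x|^2/|v_i|^2$. Its average over kicks, trajectories and one period is $\Phi_i$.

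Constants $C$ depend on $a$, $T$, $\delta$ and, in Section 3, on $\varepsilon$. They never depend on $K$, $J$, $i$ or the trajectory, and $J$ is taken larger than such a constant. We set

$$\vartheta=\sqrt{\log J/J},\qquad H[u]=u^THu .$$

A symmetric matrix is *well conditioned* if its spectrum lies in $[1/C,C]$.

Let $E$ be a subspace with orthonormal basis $B$ and projector $\Pi_E$. The Gaussian vector on $E$ with density proportional to $e^{-H[u]/2}$ has covariance

$$
\Gamma(E,H)=B(B^THB)^{-1}B^T=\Pi_E(\Pi_EH\Pi_E+I-\Pi_E)^{-1}\Pi_E .
$$

Thus $\Gamma(E,I)=\Pi_E$ and $\Gamma(ME,H)=M\,\Gamma(E,M^THM)\,M^T$.

We write $\Gamma\simeq\Gamma'$ if, for each fixed bounded $N\times K$ matrix $D$, we have $\|D^T(\Gamma-\Gamma')D\|\le C\vartheta$ with probability at least $1-CJ^{-5}$. Summing over $J+1$ blocks of columns gives the same accuracy for normalized traces, with probability at least $1-CJ^{-4}$.

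The next lemma is a standard type of estimate (see Dereziński et al., 2020). We prove the version we need.

**Lemma 1.** *Let $E$ be a uniformly random $d$-dimensional subspace of $\mathbb R^N$, with $\delta/2\le d/N\le1-\delta/2$. Let $H$ be well conditioned, and let $z>0$ solve $\operatorname{tr}H(H+z)^{-1}=d$. Then $\Gamma=\Gamma(E,H)$ satisfies $\Gamma\simeq(H+z)^{-1}$, and $\operatorname{tr}\Gamma=(N-d)/z+O(1)$ in $L^2$. The same holds in $\mathbb R^n$.*

*Proof.* An infinitesimal rotation $\zeta=-\zeta^T$ of $E$ changes $\Gamma$ by

$$(I-\Gamma H)\zeta\Gamma+\Gamma\zeta^T(I-H\Gamma),$$

and this has zero mean. Take $\zeta=e_re_s^T-e_se_r^T$, read the $(r,s')$ entry and sum over $r$. Since $\Gamma H\Gamma=\Gamma$ and $\operatorname{tr}\Gamma H=d$,

$$
\mathbb E\big[(N-d)\Gamma-(\operatorname{tr}\Gamma)(I-H\Gamma)\big]=\mathbb E\big[(I-H\Gamma)\Gamma\big]=O(1).\tag{5}
$$

The variation formula also shows that $\Gamma$ is a $C$-Lipschitz function of the rotation, in Hilbert–Schmidt norm. A $1$-Lipschitz function on $SO(N)$ deviates from its mean by more than $s$ with probability at most $2e^{-Ns^2/C}$ (Meckes, 2019). Hence $\operatorname{tr}\Gamma$ has variance $O(1)$.

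With $z_0=(N-d)/\mathbb E\operatorname{tr}\Gamma$, Eq. (5) becomes $\mathbb E\Gamma=(H+z_0)^{-1}+O(1/N)$. Since $\operatorname{tr}H\Gamma=d$, we get $z_0=z+O(1/N)$. Finally, apply the concentration bound with $s=C\vartheta$ to $\Gamma[De]$, for $e$ in a $1/4$-net of at most $9^K$ unit vectors. ∎

### 2.4 The Lyapunov spectrum

Define the fast growth $\ell_m=\ell_m(\rho)$ during step $m$ by Newman's equation,

$$
\frac1n\operatorname{tr}\Big[(1-\rho)I+\rho\,e^{-2\ell_m}(M_m^Y)^TM_m^Y\Big]^{-1}=1,\qquad
\lambda(\rho)=\frac{\langle\ell_0+\ell_1\rangle}{T}.\tag{6}
$$

The left side increases with $\ell_m$, so the solution is unique. It is bounded and, by implicit differentiation, uniformly Lipschitz in $\rho$.

For long $T$, the function $\lambda(\rho)$ stays close to the true finite-time fast spectrum. Let $\sigma_1\ge\sigma_2\ge\dots$ be the singular values of $M^Y_m$. Markov's inequality applied to (6) gives, for $0<s<\min(\rho,1-\rho)$,

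$$
\log\sigma_{\lceil(\rho+s)n\rceil}-\tfrac12\log\tfrac1s\;\le\;\ell_m\;\le\;\log\sigma_{\lceil(\rho-s)n\rceil}+\tfrac12\log\tfrac1s .
$$

The corrections to the rate $\lambda(\rho)$ are therefore of order $\log(1/s)/T$.

**Proposition 1.** *For bulk indices, $\lambda_i=\lambda(i/N)+O(J^{-1/2})$, uniformly in $K$ and in $\varepsilon\ge0$. In particular, the full and restricted spectra agree to this accuracy.*

*Proof.* Let $w_m(d)$ be the mean logarithmic volume growth under $M^Y_m$ of a uniform $d$-dimensional fast subspace $E$. Put $H=(M^Y_m)^TM^Y_m$. A ratio of Gram determinants gives

$$w_m(d)-w_m(d-1)=-\tfrac12\,\mathbb E\log\Gamma(E,H)[e],$$

with $e$ a uniform unit vector of $E$. By Lemma 1, $\Gamma[e]=(n-d)/(dz)+O(n^{-1/2})$ in $L^2$. By (6), $(n-d)/(dz)=e^{-2\ell_m(d/n)}$. So the increment is $\ell_m(d/n)+O(n^{-1/2})$.

Any $i$-dimensional subspace contains a purely fast one of dimension $i-K$, which a kick makes uniform. By (3), dropping the other $K$ directions and replacing $M_m$ by $M^Y_m$ changes the logarithmic growth by $O(K)$. Hence

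$$T(\lambda_1+\dots+\lambda_i)=\langle w_0(i-K)+w_1(i-K)\rangle+O(K).$$

Now $\lambda_i$ lies between the mean of the $r$ exponents before it and the mean of the $r$ exponents after it. Both means equal $\lambda(\rho)+O(r/n+K/r+n^{-1/2})$. Take $r=\lceil K\sqrt J\rceil$. ∎

## 3 Slow tangent-space bundle

### 3.1 Projection of the CLVs on the slow variables

Fix $\rho$ and let $\hat M_m=e^{-\ell_m}M_m$. We define nonnegative $K\times K$ matrices $P^\pm_m$ by the Riccati recursions

$$
\begin{aligned}
P^+_{m+1}[x]&=\min_y\big\{\rho|y|^2+\Lambda^+_m[\hat M_m^{-1}(x,y)]\big\},&\Lambda^+_m&=P^+_m\oplus(1-\rho)I,\\
P^-_{m}[x]&=\min_y\big\{(1-\rho)|y|^2+\Lambda^-_{m+1}[\hat M_m(x,y)]\big\},&\Lambda^-_m&=P^-_m\oplus\rho I .
\end{aligned}\tag{7}
$$

Lemma 2 shows that each has a unique solution defined for all $m\in\mathbb Z$. For $t_m<t<t_{m+1}$, set

$$
\Gamma(t)=M(t,t_m)\big(\Lambda^+_m+\hat M_m^T\Lambda^-_{m+1}\hat M_m\big)^{-1}M(t,t_m)^T,\qquad
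\Sigma(t)=\frac{\Gamma_{XX}(t)}{n^{-1}\operatorname{tr}\Gamma_{YY}(t)} .\tag{8}
$$

These equations describe a Kalman smoother for the shifted tangent dynamics. At each kick, the fast variables are observed with error variance $1/\rho$ and then redrawn with variance $1/(1-\rho)$. Just after a kick, $\Gamma_{XX}=(P^+_m+P^-_m)^{-1}$, which is the two-filter formula of Fraser and Potter (1969).

The *profile* is

$$
G(\rho)=\frac1{KT}\int_0^T\langle\operatorname{tr}\Sigma(t)\rangle\,dt .
$$

Following Carlu et al. (2019), we measure the bundle with a threshold $\theta>0$. Let $N_s$ be the number of bulk indices with $J\Phi_i\ge\theta$. Let $\alpha(\theta)$ be the length of $\{\rho\in[\delta,1-\delta]:G(\rho)\ge\theta\}$.

**Theorem 1.** *For every trajectory in the support, every time $t$ between kicks and every bulk index $i$, there is a centred Gaussian vector $\xi\in\mathbb R^K$ with covariance $\Sigma(t)$ such that*

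$$
\mathbb E\,\big|\,n\phi_i(t)-|\xi|^2\,\big|\le CK\vartheta .\tag{9}
$$

*Moreover $1/C\le G\le C$, and*

$$
J\Phi_i=G(i/N)+O(\vartheta),\qquad
\alpha(\theta+C\vartheta)-\frac2N\le\frac{N_s}{N}\le\alpha(\theta-C\vartheta)+\frac2N .\tag{10}
$$

Equation (10) gives both the $1/J$ scaling of the projections and the extensivity of the bundle in $K$ and $J$. Equation (9) describes the fluctuations: $\phi_i$ is a Gaussian quadratic form whose covariance varies along the trajectory.

To prove the theorem, we first determine $E^+$ and $E^-$ separately, and then their intersection.

### 3.2 The backward and forward subspaces

Time reversal exchanges $(E^+,\rho,\hat M_m)$ with $(E^-,1-\rho,\hat M_m^{-1})$. It preserves (6), with $\ell_m\to-\ell_m$, and exchanges the two lines of (7). So it suffices to treat the sign $+$.

Write the first recursion as $P_{m+1}=\mathcal R_m(P_m)$. Let $\Delta(P,P')$ be the least $s\ge0$ with $P\le(1+s)P'$ and $P'\le(1+s)P$. The following contraction argument is classical (Bougerol, 1993).

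**Lemma 2.** *No $\mathcal R_m$ increases $\Delta$, and short steps reduce it by a fixed factor. The solutions of (7) on $\mathbb Z$ exist, are unique and are Lipschitz in $\rho$. With $C$ independent of $\varepsilon$,*

$$
\varepsilon^2/C\le P^\pm_m\le C/\varepsilon^2 .\tag{11}
$$

*Proof.* Consider a short step, and let $(x',y')=\hat M_m^{-1}(x,y)$. By (4), $\varepsilon|x|\le C(|y|+|y'|)$, so $\mathcal R_m(0)\ge\varepsilon^2/C$. Also by (4), some $y$ with $|y|\le C|x|/\varepsilon$ gives $x'=0$. So $\mathcal R_m(P)\le C/\varepsilon^2$ for every $P\ge0$.

The next step preserves these bounds up to constants. For the upper bound take $y=0$. For the lower bound use $\Lambda^+_m\ge\varepsilon^2/C$.

The map $\mathcal R_m$ is a minimum of increasing affine functions of $P$, so it is increasing and concave. Hence

$$\mathcal R_m((1+s)P)\le(1+s)\mathcal R_m(P)-s\,\mathcal R_m(0).$$

Thus $\Delta$ does not increase. On short steps $\mathcal R_m(0)\ge\kappa\,\mathcal R_m(P)$ with $\kappa=\varepsilon^4/C^2$, so $\Delta$ shrinks by the factor $1-\kappa$. Existence and uniqueness follow by starting in the remote past. A change of $\rho$ perturbs each step proportionally, and the contraction sums these perturbations. ∎

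For a subspace $E$, define the cost of a slow displacement within $E$:

$$
Q(E)[x]=\min\{|y|^2:(x,y)\in E\},\qquad\text{that is,}\quad Q(E)=\big((\Pi_E)_{XX}\big)^{-1}-I .
$$

Kicks do not change $Q$. When $Q$ is finite and positive definite,

$$
E=\{(x,\;WQ^{1/2}x+w):x\in\mathbb R^K,\ w\in E_0\}.\tag{12}
$$

Here $E_0$ is the purely fast part of $E$, and $W$ is an orthonormal $K$-frame orthogonal to $E_0$. So $O(n)$ acts transitively on the subspaces with given dimension and given $Q$. After a kick, $Q$ therefore determines the law of $E$.

**Lemma 3.** *Let $E$ have an $O(n)$-invariant law, dimension $d$, and a fixed well-conditioned $Q(E)=Q$. Let $|d-\sigma N|\le1$ with $\sigma\in[\delta,1-\delta]$, and put $\Lambda=\sigma Q\oplus(1-\sigma)I$. For well-conditioned $H$,*

$$
\Gamma(E,H)\simeq(H+z\Lambda)^{-1},\qquad\text{where }\operatorname{tr}H(H+z\Lambda)^{-1}=d .
$$

*Proof.* Let $E'$ be the image under $\Lambda^{-1/2}$ of a uniform subspace. Lemma 1, applied to $\Lambda^{-1/2}H\Lambda^{-1/2}$, gives the claim for $E'$.

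For $H=I$ we have $z=1/\sigma+O(1/J)$. Hence $Q(E')=Q+O(\vartheta)$ with probability at least $1-CJ^{-5}$. In the representation (12) of $E'$, replace $Q(E')$ by $Q$. The new subspace has the law of $E$, and on this event its projector is within $C\vartheta$ of $\Pi_{E'}$. Since $\Gamma(\cdot,H)$ is Lipschitz in the projector, the claim follows. ∎

We also need a consequence of (3) and (6). If $\Lambda=P\oplus(1-\rho)I$ and $\Lambda'=P'\oplus\rho I$ are well conditioned, then

$$
\operatorname{tr}\Lambda\big(\Lambda+\hat M_m^T\Lambda'\hat M_m\big)^{-1}=(1-\rho)N+O(K).\tag{13}
$$

Indeed, removing the coupling and the slow blocks changes the trace by $O(K)$, and what remains is (6).

**Proposition 2.** *For each $m$, with probability at least $1-CJ^{-4}$,*

$$
\rho\,Q(E^+(t_m))=P^+_m+O(\vartheta),\qquad(1-\rho)\,Q(E^-(t_m))=P^-_m+O(\vartheta).
$$

*Proof.* Go back $C\log J$ periods, to a kick followed by a short step with propagator $M$. After this kick, $E^+$ contains a uniform fast subspace $E_0$ of dimension $i-K$. For every $x$,

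$$|\Pi_{ME^+}(x,0)|\ge|\Pi_{E_0}M_{XY}^Tx|/\|M\| .$$

By Lemma 1 and (4), the right side is at least $|x|/C$ for all $x$, with probability at least $1-CJ^{-5}$. This bounds $Q(ME^+)$ from above. The same argument for $(E^+)^\perp$ and $M^{-T}$ bounds it from below. So $Q$ is well conditioned after one step, whatever the initial subspace.

Now suppose that $Q=Q(E^+(t_l))$ is well conditioned at some kick $l$. Apply Lemma 3 with $\sigma=\rho$ and $H=\hat M_l^T\hat M_l$. Equation (13) with $P'=\rho I$ gives $z=1/\rho+O(1/J)$, since the trace has a derivative of order $N$ in $z$. Therefore

$$
\Pi_{\hat M_lE^+}\simeq\big(I+\rho^{-1}\hat M_l^{-T}\Lambda\hat M_l^{-1}\big)^{-1}.
$$

Inverting the slow block of this matrix amounts to minimizing over $y$. We obtain

$$\rho\,Q(E^+(t_{l+1}))=\mathcal R_l(\rho Q)+O(\vartheta).$$

By Lemma 2, the iterates stay uniformly well conditioned. The initial error decays geometrically, and the errors of the single steps add up to $O(\vartheta)$. A union bound over the $O(\log J)$ steps ends the proof. ∎

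### 3.3 The intersection

The slow component of a normalized CLV has size $J^{-1/2}$, which is below the accuracy of Proposition 2. We therefore compute its law directly.

Work just after kick $m$ and condition on all the other kicks. This fixes $E^-$ and $Q_\pm=Q(E^\pm)$, while $E^+$ has an $O(n)$-invariant law. Let $v=(x,y)$ span $E^+\cap E^-$, with $|y|=1$ and a random sign.

**Lemma 4.** *Let $Q_\pm$ be well conditioned and put $\Lambda=\rho Q_+\oplus(1-\rho)I$. Then $v$ can be coupled with a centred Gaussian vector $u$ of covariance $\Gamma(E^-,\Lambda)/N$ so that, for every bounded $N\times K$ matrix $D$,*

$$
\mathbb E|v-u|^2\le C/J,\qquad\mathbb E|D^T(v-u)|^2\le C/J^2 .
$$

*Proof.* Use (12) for $E^\pm$, with frames $W_\pm$ and fast parts $E_0^\pm$. Rotations of $E_0^-$ preserve both $E^-$ and the law of $E^+$. Hence

$$
v=\Big(x,\;W_-Q_-^{1/2}x+\sqrt{1-Q_-[x]}\;\omega\Big),\tag{14}
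$$

where $\omega$ is uniform on the unit sphere of $E_0^-$ and independent of $x$.

*The density of $x$.* The law of $x$ does not change if $E^-$ is also rotated at random. Let $V_\pm=E_0^\pm\oplus\operatorname{range}W_\pm$. Then $v\in E^\pm$ means that $y\in V_\pm$ and $W_\pm^Ty=Q_\pm^{1/2}x$.

The space $V_+\cap V_-$ has dimension $d_++d_--n=K+1$. Given $V_\pm$, the restrictions $B_\pm$ of $W_\pm^T$ to it are independent $K\times(K+1)$ corners of Haar matrices of sizes $d_\pm$. The vector $y$ spans the kernel of

$$\mathcal T=Q_+^{-1/2}B_+-Q_-^{-1/2}B_- ,$$

which has rank $K$ almost surely. For a test function $\psi$, the Kac–Rice formula (Azaïs and Wschebor, 2009) reads

$$
2\,\mathbb E\psi(x)=\int_{S^K}\mathbb E\Big[\psi(Q_+^{-1/2}B_+y)\,\big|\det\mathcal T|_{y^\perp}\big|\;\Big|\;\mathcal Ty=0\Big]\,p_{\mathcal Ty}(0)\,dy ,
$$

where $p_{\mathcal Ty}$ is the density of $\mathcal Ty$. By rotation invariance, we may take $y$ to be the first basis vector.

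The first columns $\beta_\pm$ of $B_\pm$ have densities proportional to $(1-|\beta_\pm|^2)^{\nu_\pm/2}$, with $\nu_\pm=d_\pm-K-2$. The remaining columns form the matrices $(I-\beta_\pm\beta_\pm^T)^{1/2}\tilde B_\pm$, where the $\tilde B_\pm$ are Haar corners independent of $\beta_\pm$. The condition $\mathcal Ty=0$ sets $\beta_\pm=Q_\pm^{1/2}x$. So $x$ has density

$$
p(x)\propto(1-Q_+[x])^{\nu_+/2}\,(1-Q_-[x])^{\nu_-/2}\;\Theta(x),\tag{15}
$$

where $\Theta(x)$ is the mean modulus of the determinant, normalized by $\Theta(0)=1$.

The matrix $(I-\beta_+\beta_+^T)^{1/2}$ only scales the direction of $\beta_+$, by the factor $s=\sqrt{1-Q_+[x]}$. The determinant is therefore of the form $D_0+sD_1$. Reflecting $\tilde B_+$ in that direction shows that $(D_0,D_1)$ and $(D_0,-D_1)$ have the same law. Hence

$$\mathbb E|D_0+sD_1|=\mathbb E\max(|D_0|,s|D_1|),$$

which lies between $s$ and $1$ times its value at $s=1$. Repeating this for $\beta_-$ gives

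$$
\sqrt{(1-Q_+[x])(1-Q_-[x])}\le\Theta(x)\le1 .\tag{16}
$$

*Comparison with a Gaussian.* Let $\gamma$ be the centred Gaussian law with inverse covariance $R=\nu_+Q_++\nu_-Q_-$. By (15) and (16), $p/\gamma\propto e^{-\Psi}$ with $\Psi\ge0$. On the set where both $Q_\pm[x]\le1/2$, we have $\Psi\le C(N|x|^4+|x|^2)$.

Under $\gamma$, the mean of $|x|^2$ is $O(1/J)$ and that of $|x|^4$ is $O(1/J^2)$. In particular, this set has probability $1-O(1/J)$. Jensen's inequality on it bounds the relative entropy:

$$
\operatorname{Ent}(p\,|\,\gamma)\le-\log\int e^{-\Psi}d\gamma\le CK/J .
$$

Talagrand's (1996) inequality provides a coupling of $x$ with a vector $\hat x$ of law $\gamma$ such that $\mathbb E\,R[x-\hat x]\le2\operatorname{Ent}(p|\gamma)$. As $R\ge N/C$, we obtain $\mathbb E|x-\hat x|^2\le C/J^2$. This bound persists if $R$ is replaced by $N(\rho Q_++(1-\rho)Q_-)$, which differs from it by $O(K)$.

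With this replacement, the Gaussian vector of the lemma can be written as

$$u=(\hat x,\;W_-Q_-^{1/2}\hat x+r\omega).$$

Here $N(1-\rho)r^2$ is an independent $\chi^2$ variable with $d_--K$ degrees of freedom, and we use the same $\omega$ as in (14). Both $r$ and $\sqrt{1-Q_-[x]}$ equal $1+O(J^{-1/2})$ in $L^2$. They are independent of $\omega$, and $\mathbb E|D^T\omega|^2\le C/J$. The two estimates follow. ∎

*Proof of Theorem 1.* Let $t_m<t<t_{m+1}$ and $M=M(t,t_m)$. Let $D^T$ consist of the slow rows of $M$, so that $\phi_i(t)=|D^Tv|^2/|Mv|^2$. Put $\tilde\Gamma=\Gamma(E^-,\Lambda)$ and $\sigma^2=N^{-1}\operatorname{tr}M\tilde\Gamma M^T$.

Both $|Mv|$ and $\sigma$ are bounded below. By Lemma 4, the following estimates hold in $L^2$:

$$
|Mv|-\sigma=O(J^{-1/2}),\qquad|D^T(v-u)|=O(J^{-1}),\qquad|D^Tu|^2=O(J^{-1}).
$$

The Cauchy–Schwarz inequality then gives

$$
\mathbb E\,\big|\phi_i(t)-|D^Tu|^2/\sigma^2\big|\le CJ^{-3/2}.\tag{17}
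$$

It remains to evaluate $\tilde\Gamma$. The space $\hat M_mE^-$ is $E^-$ just before kick $m+1$, so it has an $O(n)$-invariant law, independent of $\Lambda$. Apply Lemma 3 to it with $H=\hat M_m^{-T}\Lambda\hat M_m^{-1}$. Equation (13) gives $z=1+O(1/J)$. By Proposition 2, outside an event of probability $CJ^{-4}$,

$$
\tilde\Gamma\simeq\big(\Lambda_m^++\hat M_m^T\Lambda^-_{m+1}\hat M_m\big)^{-1}.
$$

So, except with probability $CJ^{-4}$, the Gaussian vector $\xi'=\sqrt n\,D^Tu/\sigma$ has a conditional covariance $\Sigma'=\Sigma(t)+O(\vartheta)$. Set $\xi=\Sigma(t)^{1/2}\Sigma'^{-1/2}\xi'$. On the exceptional event, choose $\xi$ independently; that event contributes at most $CnJ^{-4}$, since $\phi_i\le1$. Together with (17), this proves (9).

Averaging (9) gives the first part of (10). By Lemma 2, $\Sigma(t)$ is well conditioned and $G$ is Lipschitz in $\rho$. The bounds on $G$ and on $N_s$ follow. ∎

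## 4 The origin of the slow bundle

We now show that the profile reflects a resonance between the two restricted dynamics. Define the slow propagator over one period, relative to the fast growth at rank $\rho$, and the associated operator on $\ell^2(\mathbb Z;\mathbb R^K)$:

$$
S_p=e^{-\ell_{2p}-\ell_{2p+1}}M^X\big((p+1)T,pT\big),\qquad(Lx)_p=x_{p+1}-S_px_p .
$$

Neither involves $\varepsilon$. Set

$$
g(\rho,\varepsilon)=\frac{\varepsilon^2}{K}\Big\langle\operatorname{tr}\big[(L^TL+\varepsilon^4)^{-1}\big]_{00}\Big\rangle .\tag{18}
$$

**Theorem 2.** *We have $g/C\le G\le Cg$, with $C$ independent of $K$, $J$ and $\varepsilon$.*

*Proof.* If $\varepsilon$ exceeds a small constant, both $G$ and $g$ are of order one. So let $\varepsilon$ be small.

Follow the shifted dynamics $\hat M$ over period $p$, from slow state $x$ to slow state $x'$, choosing the fast state freely after each of the two kicks. Call these choices $y_0$ and $y_1$. Call $y_0'$ and $y_1'$ the fast states reached at the ends of the two steps. Let $\mathcal C_p(x,x')$ be the minimum of

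$$(1-\rho)(|y_0|^2+|y_1|^2)+\rho(|y_0'|^2+|y_1'|^2).$$

We claim that, up to constant factors in both directions,

$$
\mathcal C_p(x,x')\asymp\varepsilon^{-2}|x'-S_px|^2+\varepsilon^2|x|^2 .\tag{19}
$$

For the lower bound, (3) and (4) give

$$|x'-S_px|\le C\varepsilon(\varepsilon|x|+|y_0|+|y_1|),\qquad\varepsilon|x|\le C(|y_0|+|y_0'|).$$

For the upper bound, take $y_1=0$. We must then solve

$$(\hat M_{2p+1})_{XX}(\hat M_{2p})_{XY}\,y_0=x'-S_px+O(\varepsilon^2|x|).$$

The matrix on the left has $K$ singular values above $\varepsilon/C$. So there is a solution with $|y_0|\le C(\varepsilon^{-1}|x'-S_px|+\varepsilon|x|)$. By (3), $y_0'$ and $y_1'$ obey the same bound. This proves (19).

By (7) and Lemma 2, $(P_0^++P_0^-)[x]$ is the limit, over growing time windows, of the minimum of $\sum_p\mathcal C_p$ among paths with $x_0=x$. For the right side of (19), this limit is the quadratic form of the inverse of $[(\varepsilon^{-2}L^TL+\varepsilon^2)^{-1}]_{00}$. Hence

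$$g_0:=K^{-1}\operatorname{tr}(P_0^++P_0^-)^{-1}\quad\text{satisfies}\quad\langle g_0\rangle\asymp g .$$

It remains to pass from $t=0$ to the whole period. Just after a kick, $\Gamma_{YY}\le1/(1-\rho)$ and, by (11), $\Gamma_{XX}\le C/\varepsilon^2$. By (3), $\Gamma_{YY}(t)\le C$ at all times. Likewise, (3) and (11) give $(\Gamma(t)^{-1})_{YY}\le C$, so $\Gamma_{YY}(t)\ge1/C$. The denominator in (8) is thus of order one.

Within a step, the slow component evolves as $M_{XX}x+M_{XY}y$. The second term has mean square at most $CK\varepsilon^2$. Across a kick, $\Gamma_{XX}$ changes only by the bounded factor $e^{-2\ell_m}$. Since $g_0\ge\varepsilon^2/C$ by (11), we get $K^{-1}\operatorname{tr}\Gamma_{XX}(t)\le Cg_0$ throughout the period.

For small $t>0$, we have $M_{XX}=I+O(t)$ and $M_{XY}=O(\varepsilon t)$. So $K^{-1}\operatorname{tr}\Gamma_{XX}(t)\ge g_0/4$ on an initial interval of fixed length. Averaging over the period ends the proof. ∎

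Since $L$ is bounded, $g$ never falls below a background of order $\varepsilon^2$. It rises above this background when $L$ has small singular values. These come from slow perturbations that first outgrow the fast modes of rank $\rho$ and then fall behind them.

## 5 Weak coupling and the edges of the bundle

The frequency of such episodes is governed by generalized LEs (Pikovsky and Politi, 2016). The mechanism is related to the power-law tails of Kesten (1973) and to the low-lying spectrum of diffusion in a random force field (Bouchaud et al., 1990).

Fix $K$ and a stationary law for the matrices $S_p$, which are bounded and have bounded inverses. Write $S^{(p)}=S_{p-1}\cdots S_0$. Let $V_p$ be one of

$$
\log\|S^{(p)}\|,\qquad\log\|(S^{(p)})^{-1}\|,\qquad\pm\log|S^{(p)}e_0| ,\tag{20}
$$

where $e_p$ is a stationary covariant unit vector of $S$, for example a CLV of the restricted slow dynamics.

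**Theorem 3.** *Suppose that $\chi(q)=\lim_{p\to\infty}p^{-1}\log\langle e^{qV_p}\rangle$ exists for $q>0$ and is negative for some $q>0$. Let $q_*=\sup\{q:\chi(q)<0\}$. Then, as $\varepsilon\to0$,*

$$
g\ge\varepsilon^{\,2(\min(q_*,2)-1)+o(1)},
$$

*with equality for the first two choices in (20). In particular, $g\to\infty$ if $\chi(1)>0$. For the first two choices, $g\to0$ if $\chi(1)<0$.*

*Proof.* Reversing time replaces $S_p$ by $S_p^{-1}$ and changes $|Lx|$ by a bounded factor. So it suffices to treat the two forward choices. Put $\eta=\varepsilon^2$ and $\mathcal G=(L^TL+\eta^2)^{-1}$. The function $\chi$ is convex, with $\chi(0)=0$. It is therefore negative on $(0,q_*)$ and positive beyond $q_*$.

*Upper bound.* Let $V_p=\log\|S^{(p)}\|$. For finitely supported $x$,

$$x_0=\sum_{p\ge0}S_{-1}\cdots S_{-p}\,(Lx)_{-p-1}.$$

So $|x_0|^2\le\Omega\,|Lx|^2$, with $\Omega=\sum_{p\ge0}\|S_{-1}\cdots S_{-p}\|^2$. For $0<q\le2$, it follows that

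$$\|\mathcal G_{00}\|=\sup_x\frac{|x_0|^2}{|Lx|^2+\eta^2|x|^2}\le\min(\Omega,\eta^{-2})\le\Omega^{q/2}\eta^{q-2}.$$

If also $q<q_*$, then $\langle\Omega^{q/2}\rangle\le\sum_p\langle e^{qV_p}\rangle<\infty$. Hence $g\le C_q\,\eta^{q-1}$.

*Lower bound.* The background $g\ge\eta/C$ settles the case $q_*\ge2$. Otherwise, choose $q>q_*$ at which $\chi$ is differentiable. Such points are dense. Put $\beta=\chi'(q)$.

Under the law weighted by $e^{qV_p}$, Chernoff's bound shows that $V_p/p\to\beta$ in probability. For any $s>0$, therefore,

$$
\Pr\big(V_p\ge(\beta-s)p\big)\ge\exp\big\{p\,[\chi(q)-q(\beta+s)+o(1)]\big\}.
$$

Choose $s<\chi(q)/(2q)$. By convexity, $s<\beta$. For large $p$, the bound exceeds $e^{-q(\beta-s)p}$. With $p=\lceil\log(1/\eta)/(\beta-s)\rceil$, we obtain $\Pr(e^{V_p}\ge1/\eta)\ge\eta^q/C$.

Since $\chi$ is negative somewhere, $\Pr(V_{p'}>0)$ decays exponentially in $p'$. Take $p'$ to be a large enough multiple of $p$. Then the event

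$$e^{V_p}\ge1/\eta,\qquad V_{p'}\le0$$

still has probability at least $\eta^q/(2C)$.

On this event, put $x_l=S^{(l)}e$ for $0\le l\le p'$, and $x_l=0$ otherwise. Here $e$ is $e_0$, or the unit vector most expanded by $S^{(p)}$, according to the choice of $V_p$. Then $|x|\ge1/\eta$. Only the two end terms of $Lx$ are nonzero, so $|Lx|\le C$. Hence

$$
\sum_{l=0}^{p'}\operatorname{tr}\mathcal G_{ll}\ge\frac{|x|^2}{|Lx|^2+\eta^2|x|^2}\ge\frac1{C\eta^2}.
$$

By stationarity, $g\ge\eta^{q-1}/(C'\log(1/\eta))$, where $C'$ may depend on $K$, $q$ and the law. Let $q\downarrow q_*$. ∎

Theorem 1 needs $J$ large at fixed $\varepsilon$, so the limit $J\to\infty$ must be taken first. The matrices $S_p(\rho)$ are bounded and Lipschitz in $\rho$, uniformly in $J$. For fixed $K$, their joint law therefore converges along a subsequence of $J$.

**Corollary.** *Fix such a subsequence, and let $g$ refer to the limit law. For every threshold $\theta>0$, all limit points of $N_s/N$, as $J\to\infty$ and then $\varepsilon\to0$, lie between the lengths of the sets*

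$$\{\rho\in[\delta,1-\delta]:g\to\infty\}\quad\text{and}\quad\{\rho\in[\delta,1-\delta]:g\not\to0\}.$$

*Proof.* At fixed $\varepsilon$, the resolvent entry in (18) is a bounded continuous function of the sequence $(S_p)$. So $g$ converges along the subsequence, uniformly in $\rho$. By Theorems 1 and 2, the limit points of $N_s/N$ lie between the lengths of $\{g\ge C\theta\}$ and $\{g\ge\theta/C\}$. Let $\varepsilon\to0$ and apply Fatou's lemma. ∎

The criterion is easiest to read when the fast growth does not fluctuate, so that $\ell_0+\ell_1=T\lambda(\rho)$. Let $\lambda_1^X\ge\dots\ge\lambda_K^X$ be the restricted slow LEs, and set

$$
\mathcal L_\pm(q)=\lim_{t\to\infty}t^{-1}\log\big\langle\|M^X(t,0)^{\pm1}\|^q\big\rangle .
$$

Suppose that these limits exist and are differentiable at $q=0$. Then $\chi(q)=T[\mathcal L_\pm(q)\mp q\lambda(\rho)]$, and Theorem 3 gives:

| Exponent $\lambda=\lambda(\rho)$ | $\lim_{\varepsilon\to0}\lim_{J\to\infty}J\Phi_i$ |
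|---|---|
| $\lambda>\mathcal L_+(1)$ | $0$ |
| $\lambda_1^X<\lambda<\mathcal L_+(1)$ | $\infty$ |
| $-\mathcal L_-(1)<\lambda<\lambda_K^X$ | $\infty$ |
| $\lambda<-\mathcal L_-(1)$ | $0$ |

The outer edges are thus $\mathcal L_+(1)$ and $-\mathcal L_-(1)$, for every threshold. They lie strictly outside the overlap region $[\lambda_K^X,\lambda_1^X]$ unless the corresponding $\mathcal L_\pm$ is linear on $[0,1]$. For example, if $\mathcal L_+(q)=q\lambda_1^X+D_1q^2/2$, the upper edge is $\lambda_1^X+D_1/2$. The projection reaches its $\varepsilon^2$ background only at $\lambda_1^X+D_1$.

The last choice in (20) covers the interior. In the same quadratic case, suppose that the finite-time exponent of the $k$th slow CLV has diffusion constant $D_k$. Then the bundle contains all $\lambda$ with $0<|\lambda-\lambda_k^X|<D_k/2$. These intervals merge into one band when $D_k+D_{k+1}>2(\lambda_k^X-\lambda_{k+1}^X)$ for all $k$. This makes quantitative the suggestion of Carlu et al. (2019) that mixing comes from fluctuations larger than the spacing of the exponents.

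## 6 Conclusion

With randomized fast directions, the slow bundle of the L96 model can be computed. The slow component of a bulk CLV is asymptotically Gaussian, with the covariance of a Kalman smoother. The $1/J$ scaling and the extensive dimension follow, with a formula for the prefactor $\alpha$. The coupling in tangent space is asymptotically irrelevant for the exponents. At weak coupling, the edges of the bundle are set by generalized exponents of order one, which refines the overlap criterion.

The proofs use only the block structure (2) and the bound on the Jacobian. They apply equally to the classical case $F_f=0$ and to other two-scale models of this form.

Several limitations remain. The constants deteriorate as $T\to\infty$, so removing the kicks is an open problem. The amplitude bound is assumed, and so is the existence of the generalized exponents in Section 5. Whether the band is nonempty for given parameters depends on the restricted dynamics, which enters as an input. The two ends of the spectrum are excluded, and the additive term $K$ in the fitted law $N_s=K(1+\alpha J)$ is smaller than our error.

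A natural next step is to compare (7) and (8) with simulations of the model without kicks. The smoother interpretation may also help in selecting the directions to retain in coupled data assimilation.
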